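\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\MaxCol}{\operatorname{MaxCol}}
\newcommand{\dist}{\operatorname{dist}}

\title{A simple example of exponentially many collisions\\ of hard disks in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Qiu's theorem that $n\geq3$ identical hard disks in the plane can undergo at least $2^{\lfloor n/2\rfloor}$ nonsimultaneous elastic collisions. The disks stay near one fixed zigzag packing while sliding past their neighbors. To leading order, all the gaps between neighbors are given by a single explicit formula.
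\end{abstract}

\section{Introduction}

Take $n$ balls of diameter $1$ and equal mass in $\R^d$, with centers $q_1,\dots,q_n$. They move with constant velocities until two of them meet, and these two then exchange the components of their velocities along the line of centers. We write $\MaxCol(n,d)$ for the largest number of collisions in such a motion, no two collisions being simultaneous.

The number of collisions in any one motion is finite by the work of Vaserstein \cite{Va} and Galperin \cite{Ga}. Burago, Ferleger and Kononenko \cite{BFK} bounded it in terms of $n$, and Burdzy \cite{Bu} sharpened their estimate. In the other direction, Burdzy and Duarte \cite{BD} showed that $\MaxCol(n,2)>n^3/27$, and Burago and Ivanov \cite{BI} that $\MaxCol(n,3)\geq2^{\lfloor n/2\rfloor}$, for $n\geq 3$. Qiu \cite{Q} recently brought the exponential bound down to the plane. This note gives a simpler proof of that result.

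\begin{theorem}[Qiu]\label{thm:main}
If $n\geq3$, then
\[
\MaxCol(n,2)\geq2^{\lfloor n/2\rfloor}.
\]
\end{theorem}

The proof in \cite{Q} follows the method of \cite{BI}. It works in the tangent cone of the configuration space at a packing, where the gaps between disks are piecewise linear in time. A trajectory is first built for an auxiliary nonsymmetric reflection law. That law is then approximated, after a diagonal rescaling, by the laws of a degenerating family of packings.

Our new ingredient is to let neighboring disks slide past each other. Sliding at speed $v$ gives the gap between two nearly touching disks an acceleration of about $v^2$. If the contacts form a tree, these accelerations can be chosen independently. For a gap to bounce periodically, it is then enough that the neighboring collisions push it shut \emph{at least} as hard as needed, because sliding absorbs the excess. This freedom lets us write down a trajectory for the true reflection law of a fixed packing.

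Here is the precise setting. A \emph{packing} is a configuration with $|q_i-q_j|\geq1$ for all $i\ne j$, and its \emph{contact graph} joins the centers at distance exactly $1$. Two distinct edges are \emph{adjacent} if they share a vertex. The \emph{contact matrix} $G=(g_{ee'})$ is given by
\begin{equation}\label{eq:G}
g_{ee'}=
\begin{cases}
2,& e=e',\\
\cos\alpha,& e,e'\text{ are adjacent and form the angle }\alpha,\\
0,& e,e'\text{ are disjoint}.
\end{cases}
\end{equation}
A \emph{sliding $G$-trajectory} assigns to each edge $e$ a continuous, piecewise quadratic function $f_e:(0,1)\to[0,\infty)$ with a finite zero set $T_e$, subject to three conditions.
\begin{enumerate}
\item[(i)] If $t\in T_e$, then $\dot f_e(t-)<0$, and $t\notin T_{e'}$ for all $e'$ adjacent to $e$.
\item[(ii)] There are constants $c_e\geq0$ such that $\ddot f_e=c_e$ outside $\bigcup_{e'}T_{e'}$.
\item[(iii)] For all $e$ and $t$,
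\[
\dot f_e(t+)-\dot f_e(t-)=\sum_{e':\,t\in T_{e'}}g_{ee'}\,|\dot f_{e'}(t-)|.
\]
\end{enumerate}
We call $t\in T_e$ a \emph{collision} of $e$ with \emph{speed} $|\dot f_e(t-)|$. The total number of collisions is $\sum_e|T_e|$.

Section~\ref{sec:model} exhibits a sliding trajectory with many collisions. Section~\ref{sec:packing} supplies the packing and turns sliding trajectories into motions of disks. Section~\ref{sec:proof} combines the two.

Several ideas are borrowed. The caterpillar-shaped contact tree, and the interlaced progressions of collision times that double at each level, come from \cite{Q}, which builds on \cite{BI}. When all $c_e$ vanish, our definition is essentially that of a generalized trajectory in \cite{BI}. Proposition~\ref{prop:real} is a second-order analogue of \cite[Lemma~2.2]{BI}. Its last step is a known device; see \cite[Lemma~3.7]{BI} and \cite[Remark~2.1]{BD}. None of these results is assumed in the proof.

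\section{Model trajectory}\label{sec:model}

Let $\Gamma_n$ be the tree on the first $n$ vertices of the list
\[
P_0,\ P_1,\ P_2,\ Q_2,\ P_3,\ Q_3,\ P_4,\ Q_4,\ \dots
\]
with \emph{spine edges} $s_k=P_{k-1}P_k$ and \emph{leaf edges} $\ell_k=P_kQ_k$ (Figure~\ref{fig:packing}). Its edges are thus the first $n-1$ terms of the list $s_1,s_2,\ell_2,s_3,\ell_3,\dots$. Let $G_n$ be the symmetric matrix with entries
\[
g_{ee'}=
\begin{cases}
2,& e=e',\\
-1/9,& e,e'\text{ are adjacent spine edges},\\
-2/3,& e,e'\text{ are adjacent and one is a leaf edge},\\
0,& e,e'\text{ are disjoint}.
\end{cases}
\]

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.35]
\foreach \x/\y in {0/0.333,0.745/-0.333,1.491/0.333,2.236/-0.333,2.981/0.333,3.727/-0.333,1.491/1.333,2.236/-1.333,2.981/1.333,3.727/-1.333}
 {\draw[gray] (\x,\y) circle (0.5); \fill (\x,\y) circle (0.03);}
\draw[thick] (0,0.333)--(0.745,-0.333)--(1.491,0.333)--(2.236,-0.333)--(2.981,0.333)--(3.727,-0.333);
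\draw[thick] (1.491,0.333)--(1.491,1.333) (2.236,-0.333)--(2.236,-1.333)
 (2.981,0.333)--(2.981,1.333) (3.727,-0.333)--(3.727,-1.333);
\node[above] at (0,0.333) {\small$P_0$};
\node[below] at (0.745,-0.333) {\small$P_1$};
\node[right] at (1.491,0.42) {\small$P_2$};
\node[right] at (2.236,-0.42) {\small$P_3$};
\node[right] at (2.981,0.42) {\small$P_4$};
\node[right] at (3.727,-0.42) {\small$P_5$};
\node[above] at (1.491,1.333) {\small$Q_2$};
\node[below] at (2.236,-1.333) {\small$Q_3$};
\node[above] at (2.981,1.333) {\small$Q_4$};
\node[below] at (3.727,-1.333) {\small$Q_5$};
\end{tikzpicture}
\caption{The tree $\Gamma_{10}$, drawn on the packing of Lemma~\ref{lem:packing}.}
\label{fig:packing}
\end{figure}

\begin{lemma}\label{lem:model}
For $n\geq3$ there is a sliding $G_n$-trajectory with at least $2^{\lfloor n/2\rfloor}$ collisions.
\end{lemma}

\begin{proof}
We prescribe the collisions in $(0,1)$ as follows:
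\begin{itemize}
\item $s_k$ collides at the odd multiples of $2^{-k}$, with speed $6\cdot18^{-k}$;
\item $\ell_k$ collides at the even multiples of $2^{-k}$, with speed $18^{-k}$.
\end{itemize}
The edges $s_k,\ell_k,s_{k+1}$ that meet at $P_k$ have disjoint sets of collision times, as (i) requires.

Fix an edge $e\in\{s_k,\ell_k\}$, put $h=2^{-k}$, and measure $f_e$ and its slope in units of $18^{-k}$. Let $x=x(t)\in[0,h]$ be the distance from $t$ to $h+2h\mathbb Z$ if $e=s_k$, and to $2h\mathbb Z$ if $e=\ell_k$. Then $e$ collides when $x=0$, the other edge of the pair $\{s_k,\ell_k\}$ collides when $x=h$, and $s_{k+1}$ collides when $x=h/2$.

If $e=s_k$, there are two more adjacent edges, $s_{k-1}$ and $\ell_{k-1}$. Exactly one of them collides each time that $x=h$, and they collide at no other time. By (iii) they lower the slope of $f_e$ by the same amount, namely
\[
\tfrac19\cdot6\cdot18=\tfrac23\cdot18=12.
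\]
(The absence of $s_0,\ell_0,\ell_1$ does no harm, since the rule above would give them no collisions in $(0,1)$.)

Condition (iii) therefore asks that the slope of $f_e$ rise by $2J$ when $x=0$, drop by $a$ when $x=h$, and drop by $b$ when $x=h/2$, where
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
e&J&a&b\\ \hline
s_k&6&12+[\frac23]&[\frac1{27}]\\
\ell_k&1&4&[\frac29]
\end{array}
\]
A term in brackets is replaced by $0$ if the edge that causes it, $\ell_k$ or $s_{k+1}$, is not in $\Gamma_n$. In every case
\[
a\geq2J\qquad\text{and}\qquad 0\leq b<J.
\]
Define
\begin{equation}\label{eq:f}
f_e=Jx+\frac c2\,x^2-b\max\Bigl\{x-\frac h2,\,0\Bigr\},
\qquad c=\frac{a/2+b-J}{h}\geq0.
\end{equation}
The derivative of this expression with respect to $x$ equals $J$ at $x=0$, drops by $b$ at $x=h/2$, and equals $J+ch-b=a/2$ at $x=h$. Since $x(t)$ runs back and forth across $[0,h]$ at unit speed, $\dot f_e$ has exactly the required jumps, and $\ddot f_e=c$ between them. Moreover $f_e\geq(J-b)x$, so $f_e$ is positive except when $x=0$, where it vanishes with incoming slope $-J$. Thus the collisions have the prescribed times and speeds, and (i)--(iii) hold.

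The edge $s_k$ has $2^{k-1}$ collisions. If $n=2m+1$, then $\Gamma_n$ contains $s_{m+1}$, which alone has $2^m$. If $n=2m\geq4$, then $s_1,\dots,s_m$ together have $2^m-1$, and $\ell_2$ has one more.
\end{proof}

\begin{example}[Five disks]
For $n=5$, the edges $s_1,s_2,\ell_2,s_3$ have accelerations $c_e=\frac1{243},\frac{10}{2187},\frac{11}{729},0$, respectively. At the times $\frac18,\frac28,\dots,\frac78$ the colliding edges are
\[
s_3,\quad s_2,\quad s_3,\quad \{s_1,\ell_2\},\quad s_3,\quad s_2,\quad s_3.
\]
The two collisions at time $\frac12$ involve four different disks. Such coincidences are removed in the next section.
\end{example}

\section{Planar packing and compatibility}\label{sec:packing}

\begin{lemma}\label{lem:packing}
There is a packing of $n$ disks with contact graph $\Gamma_n$ and contact matrix $G_n$.
\end{lemma}

\begin{proof}
Put
\[
P_k=\tfrac13\bigl(k\sqrt5,\ (-1)^k\bigr),\qquad Q_k=P_k+\bigl(0,(-1)^k\bigr).
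\]
Up to reflection in the horizontal axis, the edges leave $P_k$ along the unit vectors $\frac13(\pm\sqrt5,-2)$ for the spine and $(0,1)$ for the leaf. Their scalar products are $-\frac19,-\frac23,-\frac23$. If two vertices are not joined, then either their indices differ by at least $2$, or their indices differ by $1$ and one of them is some $Q_k$. In the first case they are at least $2\sqrt5/3>1$ apart horizontally. In the second they are at least $5/3$ apart vertically.
\end{proof}

\begin{prop}\label{prop:real}
Let $\bar q$ be a packing of $n$ disks whose contact graph is a tree, and let $G$ be its contact matrix. If there is a sliding $G$-trajectory with $N$ collisions, then $\MaxCol(n,2)\geq N$.
\end{prop}

\begin{proof}
\emph{Step 1: the laws of motion.} For each edge $e=\{i,j\}$ with $i<j$, write $q_j-q_i=r_e(\cos\theta_e,\sin\theta_e)$. Because the graph is a tree, these vectors and their velocities can be prescribed freely. They determine the state of the disks up to a common translation and a common velocity. Given $\eps>0$, introduce variables $f_e,w_e$ by
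\[
r_e=1+\eps^2f_e,\qquad r_e^2\,\dot\theta_e=\eps w_e.
\]
In free motion $\ddot r_e=r_e\dot\theta_e^2$ and $r_e^2\dot\theta_e$ is constant, that is,
\begin{equation}\label{eq:free}
\ddot f_e=w_e^2/r_e^3,\qquad \dot\theta_e=\eps w_e/r_e^2,\qquad \dot w_e=0.
\end{equation}
When $f_{e'}$ reaches $0$ with slope $-J$, each disk of $e'$ gains a velocity of length $\eps^2J$ directed away from the other. The resulting jumps are
\begin{equation}\label{eq:jump}
\Delta\dot f_e=g_{ee'}(\theta)\,J,\qquad
\Delta w_e=
\begin{cases}
\pm\eps J r_e\sin(\theta_e-\theta_{e'}),& e\text{ adjacent to }e',\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
Here $g_{ee'}(\theta)$ is given by \eqref{eq:G} with the current angles, and the sign depends only on the pair $e,e'$.

The laws \eqref{eq:free} and \eqref{eq:jump} are smooth in $\eps$ and in the state $(f,\dot f,\theta,w)$, and they still make sense at $\eps=0$. There $r_e=1$, and $\theta$ and $w$ are constant. If we take $\theta$ from $\bar q$ and put $w_e=\sqrt{c_e}$, the laws become (ii) and (iii). So the given sliding trajectory is a solution for $\eps=0$. Restrict it to a compact interval that has all its collisions in the interior.

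\smallskip
\emph{Step 2: stability.} Consider a solution of \eqref{eq:free}--\eqref{eq:jump} on a compact interval, for some $\eps\geq0$, with finitely many collisions, all interior and satisfying (i). Change $\eps$ slightly, and change the state slightly at one collision-free moment. We claim that each edge keeps its number of collisions, and that the collision times, the collision speeds, $f$ and $\theta$ change only slightly.

By reversibility it suffices to follow the solution forward in time. On an interval without collisions, the claim is continuous dependence for \eqref{eq:free}. Now let $S$ be the set of edges that collide at a time $\tau$, and suppose that the perturbed state is close to the old one shortly before $\tau$. On a short interval around $\tau$, the gaps $f_e$ with $e\notin S$ stay positive, since their slopes are bounded. The edges in $S$ are disjoint, so a collision of one does not affect the variables of another. Hence each gap in $S$ reaches zero at a time near $\tau$, with nearly its old negative slope. After that it increases, because $\ddot f_e\geq0$. The jumps \eqref{eq:jump} are close to the old ones in whatever order they occur, so the state shortly after $\tau$ is again close to the old one. The claim follows by induction over the collision times.

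Starting from $\eps=0$, we obtain a solution with $N$ collisions satisfying (i) for every small $\eps>0$. As $\eps\to0$, its configurations tend uniformly to $\bar q$, up to translation. For small $\eps$, therefore, disks not joined by an edge never touch, and the solution is a true motion of hard disks. Fix such an $\eps$.

\smallskip
\emph{Step 3: separating the collisions.} Suppose that two edges $e,e'$ collide at the same time $\tau$. By (i) they are disjoint. Just before $\tau$, move one disk of $e$ slightly backward along its velocity relative to the other disk of $e$. This delays the collision of $e$ and leaves that of $e'$ in place. By Step~2, for a small enough move we still have a motion of disks with $N$ collisions, and collision times that were distinct remain distinct. So the number of distinct collision times has grown. After finitely many such moves it equals $N$.
\end{proof}

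\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Let $n\geq3$. Lemma~\ref{lem:packing} gives a packing of $n$ disks whose contact graph is a tree and whose contact matrix is $G_n$. Lemma~\ref{lem:model} gives a sliding $G_n$-trajectory with at least $2^{\lfloor n/2\rfloor}$ collisions. By Proposition~\ref{prop:real}, $\MaxCol(n,2)\geq2^{\lfloor n/2\rfloor}$.
\end{proof}

\begin{remark}
Counting every edge gives $2\cdot2^m-m-2$ collisions for $n=2m$, and $3\cdot2^m-m-2$ for $n=2m+1$. The exact count for the example in \cite{Q} has the same exponential rate and is about twice as large.
\end{remark}

\begin{remark}
As in \cite{Q}, the motion has been constructed on a bounded time interval. It can also be chosen to extend to all times. Indeed, by Step~2 the initial states that produce our collisions contain an open set, and almost every initial state has a motion defined for all times, without grazing or multiple collisions \cite{Al}. Such a motion has finitely many collisions \cite{Va}, and any coincidences between disjoint pairs are removed as in Step~3.
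\end{remark}

\end{document}
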